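\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\def\Re{\operatorname{Re}}
\def\dist{\operatorname{dist}}
\def\codim{\operatorname{codim}}
\def\inte{\operatorname{int}}

\begin{document}

\title{Exceptional points of non-pseudoconvex open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point is exceptional for an open set $D\subset\C^n$ if all two-dimensional
slices of $D$ through it are pseudoconvex. We determine exactly which sets occur as the set of
exceptional points of a non-pseudoconvex open set, in every dimension $n\ge3$.
We also prove that a $\mathcal C^1$-smooth open set with an exceptional point is
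pseudoconvex. This is false for Lipschitz domains, however small the Lipschitz constant.
\end{abstract}

\maketitle

By a theorem of Hitotumatu \cite{Hit} (see also \cite{Jac}), the two-dimensional slices of an
open set $D\subset\C^n$ decide whether it is pseudoconvex. The slices through a single point
need not do so. Following \cite{NT}, we call $a\in\C^n$ \textit{exceptional for $D$} if
$D\cap P$ is pseudoconvex for every $2$-plane $P\ni a$, and we write $E(D)$ for the set of such
points. Here a \textit{plane} is a complex affine subspace of any dimension. The empty set counts
as pseudoconvex, and so does a zero-dimensional plane as a subset of itself.
For a non-pseudoconvex open set $D\subset\C^n$, $n\ge3$, the following is known.

\begin{enumerate}
\item $E(D)$ lies in a hyperplane, and even in a plane of codimension $3$ if $D$ has a
$\mathcal C^2$-smooth non-pseudoconvex boundary point (Nikolov and Thomas \cite{NT}).

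\item If a line $l$ meets a pseudoconvex open set $D_0\subset\C^3$, then
$E(D_0\setminus l)=l\setminus D_0$. There is also a cone in $\C^3$, smooth outside its vertex,
whose only exceptional point is the vertex \cite{NT}.

\item Let $n=3$, and let $D$ have a $\mathcal C^1$ defining function near $p\in\partial D$ which is
twice differentiable at $p$. If its Hessian on the complex tangent plane at $p$ has two negative
eigenvalues and a third non-positive one, then $E(D)$ lies in a line
(Nikolov and Pflug \cite[Theorem 2]{NP}).

\item $E(D)$ is empty if $D$ is $\mathcal C^1$-smooth, is $\mathcal C^2$-smooth outside a set of zero
$(2n-2)$-dimensional Hausdorff measure, and has a $\mathcal C^2$-smooth non-pseudoconvex boundary point
\cite[Theorem 6]{NP}.

\item $E(D)$ always lies in a plane of codimension $2$ (Porten \cite{Por}, answering the first
problem in \cite{NP}).\footnote{We quote \cite{Por} from memory and have not been able to consult it.
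Nothing below depends on it.}
\end{enumerate}

Statements (1), (3) and (5) bound the size of $E(D)$. In Theorem \ref{class} we replace them by a
complete list of the possible sets $E(D)$. Theorem \ref{rigid} finds all $D$ for which
codimension $2$ is needed in (5). It shows that there is at most one exceptional point in (3), which
settles the second problem in \cite{NP}. Theorem \ref{smooth} removes both $\mathcal C^2$ assumptions from (4).

As in \cite{NT}, we start from the following criterion (see \cite[Theorem 4.1.25]{Hor}), in which
$\mathcal L$ is the Levi form and $\partial\rho(p)X=\sum_j\frac{\partial\rho}{\partial z_j}(p)X_j$.
\smallskip

\noindent(H) \textit{An open set $D\subset\C^n$ is non-pseudoconvex if and only if there are
$p\in\partial D$, a smooth real function $\rho$ near $p$ and a vector $Y$ such that $\rho(p)=0$,
$d\rho(p)\ne0$, $\{\rho<0\}\subset D$ near $p$, $\partial\rho(p)Y=0$ and $\mathcal L\rho(p;Y)<0$.}
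\smallskip

We need a version that is stable under perturbation, in the spirit of S\l odkowski's local maximum
property \cite{Slo}. Let $n\ge2$. Throughout, $F=\C^n\setminus D$ and $\D_r=\{t\in\C:|t|<r\}$.
A \textit{test for $D$ at $p$} is a pair $(p,\rho)$, where $p\in F$ and $\rho$ is a smooth real function
near $p$ such that $\rho|_F$ has a local minimum at $p$ and $\mathcal L\rho(p;\cdot)$ has at least two negative
eigenvalues on $\C^n$. We allow $d\rho(p)=0$. The test is \textit{strict} if
$\rho(z)\ge\rho(p)+c\|z-p\|^2$ on $F$ near $p$ for some $c>0$. Adding $\eps\|z-p\|^2$ makes
any test strict and does not change $d\rho(p)$. Put
$$
L(D)=\{a\in\C^n:\partial\rho(p)(a-p)=0\text{ for every test }(p,\rho)\text{ for }D\}.
$$
This set is a plane or is empty.

Everything below rests on the fact that tests slide along the lines through a point of $L(D)$.
The idea is related to Bony's theorem on closed sets invariant under a vector field \cite{Bon}.

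\begin{proposition}\label{slide} Let $(p,\rho)$ be a test for $D$.

{\rm(a)} If it is strict and $0\in L(D)$, then $(e^tp,\rho(e^{-t}\,\cdot\,))$ is a test for $D$ for all small $t\in\C$.

{\rm(b)} The smallest plane containing $p$ and $L(D)$ has codimension at least $2$.
\end{proposition}

\begin{proof} (a) Let $\rho(p)=0$. Choose $\eps>0$ and a closed ball $B$ with center $p$ such that
$\rho\ge2\eps\|z-p\|^2$ on $F\cap B$ and $\mathcal L\rho$ has two negative eigenvalues near $B$. Put
$\rho_0=\rho$, $\rho_1=\rho-\eps\|z-p\|^2$ and
$$
m_j(t)=\min_{z\in F\cap B}\rho_j(e^{-t}z),\quad j=0,1.
$$
For small $t$, every point $q$ realizing this minimum is interior to $B$. Then
$(q,\rho_j(e^{-t}\,\cdot\,))$ is a test. Since $0\in L(D)$, the function $t'\mapsto\rho_j(e^{-t'}q)$ has a
critical point at $t'=t$. Hence
$$
m_j(t')\le\rho_j(e^{-t'}q)\le m_j(t)+C|t'-t|^2
$$
for all small $t,t'$, with $C$ independent of them. Exchanging $t$ and $t'$, we see that $dm_j=0$.
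So $m_0=m_1=0$ near $0$. If $q$ realizes $m_0(t)$, then
$$
0=\rho_1(e^{-t}q)+\eps\|e^{-t}q-p\|^2\ge\eps\|e^{-t}q-p\|^2,
$$
that is, $q=e^tp$.

(b) We may assume that $L(D)\ne\varnothing$ and that the test is strict. Let $a\in L(D)$. By (a),
$p+\lambda(a-p)\in F$ for small $\lambda\in\C$, and so $\mathcal L\rho(p;a-p)\ge0$. The complex multiples
of the vectors $a-p$ are dense in the linear span of $L(D)-p$. The Levi form is therefore non-negative on this span,
which must have codimension at least $2$.
\end{proof}

It follows that
\begin{equation}\label{crit}
D\text{ is pseudoconvex if and only if there is no test for }D.
\end{equation}
Indeed, if $\rho$ is as in (H), then $(p,\rho-K\rho^2)$ is a test for large $K$. Conversely, if there is a test,
then $L(D)\ne\C^n$ by (b), so some test $(p,\rho)$ has $d\rho(p)\ne0$. A two-dimensional subspace on which
$\mathcal L\rho(p;\cdot)$ is negative definite contains a vector $Y\ne0$ with $\partial\rho(p)Y=0$, and (H) applies.

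The next lemma gives two more ways of producing tests. Its second part is a form of the removability theorem of
Grauert and Remmert \cite{GR}. Slices are always regarded as open subsets of the slicing plane.

\begin{lemma}\label{move}
{\rm(a)} If $Q$ is a plane with $\dim Q\ge2$, then $L(D)\cap Q\subset L(D\cap Q)$.

{\rm(b)} Let $A\ne\C^n$ be a plane. If there is a test for $D$ at a point of $\overline{F\setminus A}$,
then there is one at a point of $F\setminus A$.
\end{lemma}

\begin{proof} (a) Write $z=(z',z'')$ and $Q=\{z''=0\}$, and let $0\in L(D)$. Take a strict test $(p,\rho)$ for
$D\cap Q$ with $\rho(p)=0$, and a small closed ball $B\subset\C^n$ with center $p$. Let $q_k$ minimize
$\rho_k(z)=\rho(z')+k\|z''\|^2$ on $F\cap B$. From $\rho_k(q_k)\le0$ we get first $q_k''\to0$, then
$q_k\to p$ by strictness, and then $k\|q_k''\|^2\le-\rho(q_k')\to0$. For large $k$ the pair $(q_k,\rho_k)$ is a test for $D$, so
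$$
\partial\rho(q_k')q_k'+k\|q_k''\|^2=0.
$$
In the limit, $\partial\rho(p)p=0$. Thus $0\in L(D\cap Q)$.

(b) Let $(p,\rho)$ be a strict test with $p\in A\cap\overline{F\setminus A}$ and $\rho(p)=0$. Take a small closed ball $B$
with center $p$, and $c>0$ with $\rho\ge c$ on $F\cap\partial B$. The function
$$
\rho_\eps=\rho-\eps\log\dist(\cdot,A)
$$
is smooth on $B\setminus A$, tends to $+\infty$ at $A$, and satisfies $\rho_\eps\ge\rho$ and
$\mathcal L\rho_\eps\le\mathcal L\rho$. At some point of $(F\cap B)\setminus A$ we have $\rho<c$, hence
$\rho_\eps<c$ for small $\eps>0$. The minimum of $\rho_\eps$ on $(F\cap B)\setminus A$ is then attained
in the interior of $B$, and this gives a test.
\end{proof}

\begin{proposition}\label{two} Suppose that $L(D)$ contains a plane $L$ of codimension $2$. Then
$D_0=\C^n\setminus\overline{F\setminus L}$ is pseudoconvex and contains $D$, and $D_0\setminus D$ is a
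{\rm(}possibly empty{\rm)} union of components of $D_0\cap L$.
\end{proposition}

\begin{proof} By Proposition \ref{slide}(b), there are no tests for $D$ outside $L$. The same holds for $D_0$,
because $D_0\setminus L=D\setminus L$. By Lemma \ref{move}(b), there are no tests for $D_0$ at all. So $D_0$ is pseudoconvex.

The set $\Omega=D_0\setminus D$ is a relatively closed subset of $D_0\cap L$. To see that it is open in $L$, write
$z=(x,w)\in\C^{n-2}\times\C^2$ with $L=\{w=0\}$. Let $a\in\Omega$, let $b\in L$ be close to $a$, and let $q$
be a point of $F\cap L$ nearest to $b$. Then $q\in D_0$, so $F\subset L$ near $q$. Hence
$(q,\|x-b\|^2-\|w\|^2)$ is a test for $D$. For this test, the condition $b\in L(D)$ reads $\|b-q\|^2=0$.
Thus $b\in\Omega$.
\end{proof}

For $n=2$ the plane $L$ is a point. Together with Lemma \ref{move}(a), this case gives the following.
\smallskip

\noindent($\ast$) \textit{Let $a\in L(D)$ and let $P\ni a$ be a $2$-plane. Either $D\cap P$ is pseudoconvex, or $a$ is an
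isolated point of $F\cap P$ and $(D\cap P)\cup\{a\}$ is pseudoconvex.}

\begin{proposition}\label{exc} A point $a$ is exceptional for $D$ if and only if $a\in L(D)$ and there is no
$2$-plane $P$ such that $a$ is an isolated point of $F\cap P$.
\end{proposition}

\begin{proof} The conditions are sufficient by ($\ast$), and the second one is necessary by Hartogs' theorem.
If $a\notin L(D)$, take a test with $\partial\rho(p)(a-p)\ne0$ and a vector $Y$ with $\partial\rho(p)Y=0$ and
$\mathcal L\rho(p;Y)<0$. By (H), the slice of $D$ by $p+\C(a-p)+\C Y$ is non-pseudoconvex.
(This last argument is the one used in \cite{NT} for (1).)
\end{proof}

Propositions \ref{slide}(b) and \ref{exc} already contain (5). We can now give the full classification.

\begin{theorem}\label{class} Let $n\ge3$ and $E\subset\C^n$. There is a non-pseudoconvex open set $D\subset\C^n$
with $E(D)=E$ if and only if $E=L\setminus\Omega$, where $L$ is a plane, $\Omega$ is an open subset of $L$, and one of the following holds:

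{\rm(i)} $\codim L=2$, and $\Omega$ is pseudoconvex and non-empty;

{\rm(ii)} $\codim L=3$, and $\Omega$ is pseudoconvex {\rm(}possibly empty{\rm)};

{\rm(iii)} $\codim L=4$, and $\Omega$ is arbitrary.
\end{theorem}

In particular, $E(D)$ is always closed. In $\C^3$ the possible sets are exactly the proper closed subsets of complex lines.
Cases (ii) and (iii) differ because two lines always meet in $\mathbb P^2$ but not in $\mathbb P^3$.

\begin{proof} \textit{Necessity.} The empty set falls under (i) with $\Omega=L$. So let $E(D)\ne\varnothing$,
$L=L(D)$ and $m=\codim L$. We know that $E(D)\subset L$ and $m\ge2$. Put $\Omega=L\setminus E(D)$.

Let $Q$ run over the planes of dimension $\dim L+2$ that contain $L$. By Lemma \ref{move}(a), Proposition \ref{two}
applies to $D\cap Q$. It gives a pseudoconvex open set $D_Q\subset Q$ such that
$$
\Omega_Q:=D_Q\cap F=\{a\in F\cap L:F\cap Q\subset L\text{ near }a\}
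$$
is a union of components of $D_Q\cap L$. So $\Omega_Q$ is open in $L$ and pseudoconvex. We claim that
\begin{equation}\label{union}
\Omega=\bigcup_Q\Omega_Q.
\end{equation}

If $a\in\Omega_Q$, then $a$ is isolated in $F\cap P$ for any $2$-plane $P\subset Q$ with $P\cap L=\{a\}$, so $a\in\Omega$.
Conversely, let $a\in\Omega$. By Proposition \ref{exc}, $a\in F$, and $D$ contains a sphere with center $a$ in some $2$-plane $P\ni a$.
Since $m\ge2$, a small rotation about $a$ achieves $P\cap L=\{a\}$ and keeps the sphere in $D$.
For $b\in L$ near $a$, the translate of the sphere by $b-a$ also lies in $D$. By ($\ast$) and Hartogs' theorem,
the ball that it bounds in $P+b-a$ lies in $D\cup\{b\}$. These balls fill a neighborhood of $a$ in the plane $Q$ spanned by
$L$ and $P$. Hence $a\in\Omega_Q$, and \eqref{union} is proved.

Thus $\Omega$ is open in $L$ and $E(D)$ is closed. If $m\ge4$, we get (iii) after enlarging $L$. If $m=2$, then $Q=\C^n$, and
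$\Omega=D_Q\setminus D$ is non-empty because $D$ is not pseudoconvex. This is (i).

Let $m=3$. We show that if a component $\omega$ of $\Omega_{Q_1}$ meets $\Omega_{Q_2}$, where $Q_1\ne Q_2$, then
$\omega\subset\Omega_{Q_2}$. Both $Q_j$ are hyperplanes, so we may identify $Q_1\cap Q_2$ with $L\times\C$. The set
$G=D_{Q_2}\cap Q_1$ is pseudoconvex. Every point of $\omega$ lies in a ball $\Delta\subset\omega$ such that
$\Delta\times(\D_\eps\setminus\{0\})\subset D\cap Q_1\cap Q_2\subset G$ for some $\eps>0$. If $G$ meets $\Delta$, then
it contains $\Delta$ by the Kontinuit\"atssatz. As $\omega$ is connected, we get $\omega\subset G\cap F\subset\Omega_{Q_2}$.
Consequently, any two components of the sets $\Omega_Q$ are equal or disjoint. By \eqref{union}, $\Omega$ is a disjoint union of
pseudoconvex domains, which is (ii).
\smallskip

\textit{Sufficiency in case} (i). Let $D_0$ be any pseudoconvex open set such that $\Omega$ is a union of components of
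$D_0\cap L$, for instance $D_0=\Omega\times\C^2$. Put $D=D_0\setminus\Omega$. Let $P$ be a $2$-plane through a point of $L\setminus\Omega$.
Depending on $\dim(P\cap L)$, the set $P\cap\Omega$ is empty, a closed complex curve in $D_0\cap P$, or a union of
components of $D_0\cap P$. In each case $D\cap P$ is pseudoconvex. Through any point not in $L\setminus\Omega$ there is a $2$-plane
that meets $L$ at a single point, lying in $\Omega$. The corresponding slice has an isolated boundary point. So $E(D)=L\setminus\Omega$.
\smallskip

\textit{Sufficiency in cases} (ii) \textit{and} (iii). Write $\C^n=L\times\C^m$, $m\in\{3,4\}$, with coordinates $w$ in $\C^m$. Put
$$
\omega_0=L,\qquad C_0=\{0<\|(w_2,\dots,w_m)\|<|w_1|/2\}.
$$
If $m=3$, put $\omega_1=\Omega$ and $C_1=\{|w_1|<\|(w_2,w_3)\|\}$. If $m=4$, write $\Omega=\bigcup_{j\ge1}\omega_j$,
where each $\omega_j$ is a ball or is empty, and put
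$$
C_j=\{\|(w_3,w_4)-j(w_1,w_2)\|<\|(w_1,w_2)\|/2\},\quad j\ge1.
$$
In both cases the open cones $C_j$ are pairwise disjoint. Let $D=\bigcup_{j\ge0}\omega_j\times C_j$.

Let $a\in L\setminus\Omega$ and let $P\ni a$ be a $2$-plane. The complement of $L\times C_j$ in $P$ is either $\{a\}$ or a union of lines through $a$.
In the latter case, which always occurs for $j=0$, the set $P\cap(L\times C_j)$ is pseudoconvex, and then so is
$P\cap(\omega_j\times C_j)$. In the former case $j\ge1$ and $a\notin\omega_j$, so
$P\cap(\omega_j\times C_j)=P\cap(\omega_j\times\C^m)$ is pseudoconvex too. Hence $a\in E(D)$.

For $j\ge1$ the cone $C_j$ contains a two-dimensional linear subspace minus the origin. So no point of $\Omega$ is exceptional.
Finally, let $a\notin L$. The plane $L'=\{w_2=\dots=w_m=0\}$ has codimension at least $2$, and $F=L'$ near each point of $L'\setminus L$.
Some $2$-plane through $a$ meets $L'$ at a single point, lying in $L'\setminus L$. Hence $a\notin E(D)$.
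\end{proof}

The same proof shows that the first example in (2) is essentially the only one of its kind.

\begin{theorem}\label{rigid} Let $D\subset\C^n$, $n\ge3$, be a non-pseudoconvex open set such that $E(D)$ lies in no plane of codimension $3$.
Then there are a pseudoconvex open set $D_0$, a plane $L$ of codimension $2$ and a non-empty union $\Omega$ of components of $D_0\cap L$ such that
$D=D_0\setminus\Omega$. For every open set of this form, $E(D)=L\setminus\Omega$.
\end{theorem}

\begin{proof} By Propositions \ref{slide}(b) and \ref{exc}, $\codim L(D)=2$. Now apply Proposition \ref{two}.
The last statement was proved under (i) above.
\end{proof}

\begin{corollary}\label{fat} Let $D\subset\C^n$, $n\ge3$, fail to be locally pseudoconvex at a boundary point $p$ near which
$D=\inte\overline D$. Then $E(D)$ lies in a plane of codimension $3$. In particular, under the assumptions of {\rm(3)} there is at most one exceptional point.
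\end{corollary}

Indeed, in Theorem \ref{rigid} we have $D\subset D_0\subset\inte\overline D$, so $D$ would coincide with $D_0$ near $p$.
In (3), the Levi form at $p$ is negative on a complex tangent vector, so $D$ is not locally pseudoconvex there.
\smallskip

We turn to the second main result. As in \cite{NP}, $D$ is \textit{$\mathcal C^1$-smooth} near a boundary point if
$D=\{\sigma<0\}$ there, with $\sigma$ of class $\mathcal C^1$ and $d\sigma\ne0$. We assume neither boundedness nor connectedness.

\begin{theorem}\label{smooth} Let $a$ be an exceptional point for an open set $D\subset\C^n$.

{\rm(a)} Suppose that $D$ is $\mathcal C^1$-smooth near every boundary point other than $a$. If $D$ is not locally
pseudoconvex at $p\in\partial D\setminus\{a\}$, then $\partial D$ contains the whole complex line through $a$ and $p$.

{\rm(b)} If $D$ is $\mathcal C^1$-smooth, then $D$ is pseudoconvex.
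\end{theorem}

\begin{corollary} Fix any point $a\in\C^n$. A $\mathcal C^1$-smooth open set in $\C^n$ is pseudoconvex exactly when
all its two-dimensional slices through $a$ are.
\end{corollary}

Let us first see that Lipschitz regularity is not enough. Put
$$
\rho=|z_3|^2-|z_1|^2-|z_2|^2,\quad C=\{\rho<0\}\subset\C^n,\quad L=\{z_1=z_2=z_3=0\}.
$$
Take $p\in\partial C\setminus L$ and a closed ball in $C\cup\{p\}$ that contains $p$. Increase its radius by a small $\eps>0$ to get an open ball $B_\eps$
disjoint from $L$, and put $D_\eps=C\cap B_\eps$. Then $(p,\rho)$ is a test, so $D_\eps$ is not pseudoconvex.
For $a\in L$ and a $2$-plane $P\ni a$, the cone $C\cap P$ is either pseudoconvex or equal to $P\setminus\{a\}$. Hence $L\subset E(D_\eps)$.
In polar coordinates about the center of the ball, $\partial D_\eps$ is the graph of a function on the unit sphere. This function is constant outside a
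neighborhood of the direction of $p$, which shrinks to that direction as $\eps\to0$. Inside, it equals a fixed smooth function with a
minimum in that direction. So its Lipschitz constant tends to $0$ with $\eps$.
The example also shows that Corollary \ref{fat} is sharp for bounded Lipschitz domains.
\smallskip

We shall use the following observation. Let $(q,\rho)$ be a test. Then $q\in\partial D$, and if $D$ has a $\mathcal C^1$ defining function $\sigma$ near $q$, then
\begin{equation}\label{normal}
d\rho(q)\text{ is a positive multiple of }d\sigma(q).
\end{equation}
In fact, $\rho(q+\tau X)\ge\rho(q)$ for small $\tau>0$ whenever $d\sigma(q)X>0$. So $d\rho(q)$ is a non-negative multiple of $d\sigma(q)$.
If it were zero, the Hessian of $\rho$ at $q$ would be non-negative on a half-space, hence everywhere.

The proof of Theorem \ref{smooth} will produce a plurisubharmonic function that becomes infinitely steep at $\partial D$, although it
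need not tend to infinity there. The next lemma says that this is enough to exclude tests. It was suggested by
Kiselman's minimum principle \cite{Kis}, and it uses the index estimate of Andreotti and Frankel \cite{AF}.
We write $\partial_N$ for the real derivative in the direction $N$.

\begin{lemma}\label{steep} Let $D$ be $\mathcal C^1$-smooth in a neighborhood $U$ of $p\in\partial D$, and let the vector $N$ point
transversally out of $D$ at $p$. Suppose that there is a plurisubharmonic function $V\ge0$ on $D\cap U$ such that, in the sense of distributions,

{\rm(i)} $\partial_NV\ge\lambda e^V$ on $D\cap U$ for some $\lambda>0$;

{\rm(ii)} for every $A>0$ there is a neighborhood $U_A\subset U$ of $\partial D\cap U$ with $\partial_NV\ge A$ on $D\cap U_A$.

\noindent Then there is no test for $D$ at $p$.
\end{lemma}

\begin{proof} Suppose that $(p,\rho)$ is a strict test with $\rho(p)=0$. Choose real affine coordinates
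$(\xi,x)\in\R^{2n-1}\times\R$ in which $p=0$, $\partial_N=\partial/\partial x$, and $\{x=0\}$ is tangent to $\partial D$.
Using \eqref{normal}, we find a cylinder $\{\|\xi\|\le r,\ |x|\le b\}$ and a slightly larger compact cylinder $Z\subset U$ on which
$$
D=\{x<\varphi(\xi)\},\quad|\varphi|<b/2,\quad0<\rho_x<m,\quad\rho>0\text{ on }F\setminus\{0\},
$$
and $\mathcal L\rho(z;Y)\le-\gamma\|Y\|^2$ for $Y\in W$. Here $\varphi$ is of class $\mathcal C^1$, $m$ and $\gamma$ are positive constants, and $W$ is a fixed
two-dimensional complex subspace. From now on we work in $Z$. Put $d=\varphi(\xi)-x$, and choose $c>0$ and $0<\beta<b/10$ such that
$$
\rho>2c\quad\text{when }\|\xi\|=r\text{ and }0\le d\le4\beta.
$$

We first cut $V$ off away from $\partial D$. Let $K$ be the maximum of $V$ on $\{d\ge\beta/2\}$. Take a smooth $\chi\le0$ with $\chi=0$
for $d\le2\beta$ and $\chi\le-K$ for $d\ge3\beta$, and put $\widetilde V=\max(V+\chi,0)$. Then $\widetilde V+C\|z\|^2$ is plurisubharmonic for some $C>0$, and
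$$
\widetilde V=V\text{ if }0<d\le2\beta,\qquad\widetilde V\le K\text{ if }d\ge\beta/2,\qquad\widetilde V=0\text{ if }d\ge3\beta.
$$
Fix $s>0$ so small that
$$
sC<\gamma,\qquad sK<c,\qquad s\lambda e^{c/s}>m.
$$
By (ii), there is $0<\eta<\beta/4$ such that $sV_x\ge m$ for $0<d<4\eta$. Take a smooth function $\psi(\xi)$ with
$\varphi-2\eta<\psi<\varphi-\eta$, and put
$$
M=\{\|\xi\|\le r,\ -b\le x\le\psi(\xi)\}\Subset D.
$$
The layers $M_+=M\cap\{x\ge\psi-\eta\}$ and $M_-=M\cap\{x\le-b+\eta\}$ are disjoint. Let $v$ be the convolution of $\widetilde V$ with a
standard mollifier of sufficiently small support. The function $g=\rho-sv$ is smooth near $M$, and it has the following properties:

\smallskip
(A) $\mathcal Lg$ is negative definite on $W$ at every point of $M$;

(B) $g_x<0$ on $M_+$ and $g_x>0$ on $M_-$;

(C) $g<0$ on $M\cap\{\xi=0\}$;

(D) at each point of $M\cap\{\|\xi\|=r\}$, either $g>c$ or $g_x\ne0$.
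\smallskip

Here (A) follows from $sC<\gamma$. For (B), note that $d<3\eta$ on $M_+$ and $d>4\beta$ on $M_-$. For (C), use $v\ge0$ and $\rho(0,x)<0$ for $x<0$.
To check (D), let $\|\xi\|=r$. If $d\ge4\beta$, then $g_x=\rho_x>0$. If $\beta\le d\le4\beta$, then $g>2c-sK>c$. If $d\le\beta$ and $g\le c$, then $v\ge c/s$.
In this last case (i) and Jensen's inequality give $v_x\ge\lambda e^v$, whence $g_x<m-s\lambda e^{c/s}<0$.

Properties (A)--(D) survive the addition of a small linear function. By Sard's theorem, we may thus assume that all critical points of $g$ in $M$ are non-degenerate.
Each has index at least $2$. Otherwise the real Hessian would be positive on a real hyperplane of $W$, hence on a complex line in $W$, contrary to (A).

Take a smooth non-increasing function $k$ on $(0,\infty)$ with $k(0+)=+\infty$ and $k=0$ on $[\eta,\infty)$. Put
$$
h=g-k(\psi(\xi)-x)-k(x+b)\quad\text{on }M'=M\cap\{-b<x<\psi(\xi)\}.
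$$
Here $M'$ is a manifold with boundary $M'\cap\{\|\xi\|=r\}$. We have $h=g$ outside the two layers, and $h_x\ne0$ in them by (B). Also, $h\to-\infty$ at the top and the bottom of $M$.
Choose $c_0<\min_Mg$ and a regular value $c_1\in(0,c)$ of $h$. The set $\{c_0\le h\le c_1\}$ is compact. By (D), $h_x\ne0$ where it meets the boundary of $M'$.
So on this set $h$ has a gradient-like vector field tangent to the boundary, equal to $h_x^{-1}\partial/\partial x$ near it, and the usual Morse theory applies
(see \cite[\S3]{Mil}). Up to homotopy, $\{h\le c_1\}$ is obtained from $\{h\le c_0\}$ by attaching finitely many cells of dimension at least $2$.
In particular, distinct components of $\{h\le c_0\}$ lie in distinct components of $\{h\le c_1\}$.

But $\{h\le c_0\}\subset M_+\cup M_-$, and the segment $M'\cap\{\xi=0\}$ meets $\{h\le c_0\}$ in both layers. By (C), this segment lies in $\{h\le c_1\}$; a contradiction.
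\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}] (a) Let $a=0$. If $B$ is a ball and $D\cap B$ is not pseudoconvex, there is a test for $D\cap B$. It is not a test for $B$,
so it is a test for $D$ at a point of $B$. Since $\partial D$ is closed, it suffices to prove that $\C p\subset\partial D$ whenever there is a strict test $(p,\rho)$ with $p\ne0$.

A partition of unity gives $\sigma\in\mathcal C^1(\C^n\setminus\{0\})$ that is negative on $D$ and positive outside $\overline D$, with $d\sigma\ne0$ on $\partial D\setminus\{0\}$. Put
$$
u(z,t)=\sigma(e^tz),\qquad\nu_t(X)=\partial\sigma(e^tp)(e^tX).
$$
For all $z,X\in\C^n$, the set
$$
\Sigma(z,X)=\{(t,w)\in\C^2:e^t(z+wX)\in D\}
$$
is pseudoconvex, being the preimage under an entire map of a two-dimensional slice of $D$ through $0$.

We have $0\in L(D)$ by Proposition \ref{exc}. So Proposition \ref{slide}(a) and \eqref{normal} show that, for small $t$,
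\begin{equation}\label{flat}
u(p,t)=0\quad\text{and}\quad\nu_t\text{ is a positive multiple of }\nu_0.
\end{equation}
Let $\D_{r_0}$ be the largest disc on which \eqref{flat} holds. It is enough to prove that $r_0=\infty$, so suppose that $r_0<\infty$.
By continuity, \eqref{flat} holds on $\overline\D_{r_0}$. Choose $N$ with $\nu_0(N)=1$. There are $r_1>r_0$, $\kappa>0$ and a ball $U\Subset\C^n\setminus\{0\}$ with center $p$ such that
\begin{equation}\label{mono}
\partial_Nu\ge\kappa\quad\text{on }U\times\overline\D_{r_1}.
\end{equation}

\textit{Step 1. If $q\in\partial D\cap U$, $0<r\le r_1$ and $u(q,\cdot)\le0$ on $\D_r$, then $u(q,\cdot)=0$ on $\D_r$.}

This is a variant of the tautness of $\mathcal C^1$-smooth pseudoconvex domains \cite{KR}. For small $\tau>0$ and $t\in\D_r$, \eqref{mono} gives
$u(q-\tau N,t)\le-\kappa\tau$. As $u$ is locally Lipschitz, the distance $\delta_\tau(t)$ from $(t,-\tau)$ to the complement of $\Sigma(q,N)$ is at least $c\tau$,
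with $c>0$ independent of $t$ and $\tau$. Moreover, $\delta_\tau(0)\le\tau$. Thus $f_\tau=\log(c\tau/\delta_\tau)$ is a non-positive subharmonic function on $\D_r$ with $f_\tau(0)\ge\log c$.
If $u(q,\cdot)$ were negative somewhere in $\D_r$, then $f_\tau$ would tend to $-\infty$ uniformly on a small disc as $\tau\to0$. This contradicts the mean value inequality.
\smallskip

\textit{Step 2. There is $t_1\in\D_{r_1}$ with $u(p,t_1)>0$.}

We use the fact that the normal of a pseudoconvex boundary turns harmonically along a complex curve (cf.~\cite{BF} for the smooth case).
If the assertion fails, then $u(p,\cdot)=0$ on $\D_{r_1}$ by Step 1. Fix $X$ so close to $N$ that $\Re\nu_t(X)>0$ on $\overline\D_{r_1}$, and put
$\theta(t)=\arg\nu_t(X)\in(-\pi/2,\pi/2)$. As $\tau\searrow0$,
$$
u(p+\tau wX,t)/\tau\to2\Re(w\nu_t(X))
$$
locally uniformly on $\D_{r_1}\times\C$. Hence the interiors of the sets
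$$
(\D_{r_1}\times\C)\cap\bigcap_{0<\tau<\tau_0}\Sigma(p,\tau X)
$$
increase, as $\tau_0\searrow0$, to $G=\{(t,w)\in\D_{r_1}\times\C:\Re(we^{i\theta(t)})<0\}$. So $G$ is pseudoconvex.
The substitution $w=-e^{i\zeta}$ identifies $G$ with $\{|\Re\zeta+\theta(t)|<\pi/2\}$. Setting $v=e^\zeta$, we see that the Hartogs domain
$$
\{(t,v)\in\D_{r_1}\times\C:e^{-\theta(t)-\pi/2}<|v|<e^{-\theta(t)+\pi/2}\}
$$
is locally pseudoconvex in $\D_{r_1}\times\C$, hence pseudoconvex. Therefore both $\theta$ and $-\theta$ are subharmonic.
The harmonic function $\theta$ is constant on $\D_{r_0}$ by \eqref{flat}, and so on $\D_{r_1}$. Thus, for each $t\in\D_{r_1}$, the holomorphic function
$X\mapsto\nu_t(X)/\nu_0(X)$ is positive near $N$, hence constant. This means that \eqref{flat} holds on $\D_{r_1}$, contrary to the choice of $r_0$.
\smallskip

\textit{Step 3. After shrinking $U$, there is a function $V$ as in Lemma \ref{steep}.}

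We may assume that $u(\cdot,t_1)>0$ on $U$. For $z\in D\cap U$ put
$$
R(z)=\sup\{r>0:e^tz\in D\text{ for all }t\in\D_r\},\qquad V=\log(r_1/R).
$$
Then $0<R\le|t_1|<r_1$ and $R$ is lower semicontinuous. Since $R(z+wX)$ is the boundary distance of $(0,w)$ in $\Sigma(z,X)$ in the $t$-direction,
$V$ is plurisubharmonic and positive. By \eqref{mono}, $V$ is non-decreasing in the direction $N$.

Let $\mu(z)$ be the maximum, over $|t|\le R(z)$, of the length of the real gradient of $u(z,\cdot)$. The function $\mu$ is bounded. Moreover,
\begin{equation}\label{small}
R(z)\mu(z)\to0\quad\text{as }D\ni z\to q\in\partial D\cap U.
\end{equation}
To see this, it is enough to consider a sequence $z_j\to q$ with $R(z_j)\to r>0$. Then $u(q,\cdot)\le0$ on $\D_r$. By Step 1, $u(q,\cdot)$ vanishes on $\D_r$.
Since $u$ is of class $\mathcal C^1$, the gradient of $u(q,\cdot)$ vanishes on the closed disc $\overline\D_r$, and $\mu(z_j)\to0$.

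Now fix $z\in D\cap U$ and $A>0$ with $A\mu(z)<\kappa$. For small $\tau>0$ and $|t|\le R(z)+A\tau$,
$$
u(z-\tau N,t)\le u(z,t)-\kappa\tau\le(\mu(z)+o(1))A\tau-\kappa\tau<0.
$$
So $R(z-\tau N)\ge R(z)+A\tau$, and therefore
$$
\liminf_{\tau\searrow0}\frac{V(z)-V(z-\tau N)}{\tau}\ge\frac{\kappa}{R(z)\mu(z)}=\frac{\kappa e^{V(z)}}{r_1\mu(z)}\in(0,+\infty].
$$
The distributional derivative of a non-decreasing function dominates its almost everywhere derivative. By Fubini's theorem, the boundedness of $\mu$ thus gives
condition (i) of Lemma \ref{steep}, and \eqref{small} gives condition (ii).
\smallskip

By Lemma \ref{steep}, there is no test at $p$. This contradiction proves (a).

(b) Let again $a=0$, and suppose that $D$ is not pseudoconvex. The set $F$ is the closure of its interior. By \eqref{crit} and Lemma \ref{move}(b), there are
tests outside any given plane $A\ne\C^n$. Taking $A=\{0\}$, we find a line through $0$ in $\partial D$, so $0\in\partial D$. Now let $A$ be the complex tangent hyperplane of
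$\partial D$ at $0$, and take a test at a point $p\notin A$. Then $\C p\subset\partial D$, which forces $p\in A$; a contradiction.
\end{proof}

\begin{remark}{\rm We end with two questions that are not answered here.}
\begin{enumerate}
\item The open sets built in the proof of Theorem \ref{class} are in general disconnected. Is every set on the list also the set of exceptional points of a connected one?
\item Does Theorem \ref{smooth}{\rm(b)} hold if $D$ is only locally the subgraph of an everywhere differentiable function?
\end{enumerate}
\end{remark}

\end{document}
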